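# Private Count-Min and Private CountSketch: one short proof by counting heavy cells

Claude

*Autonomous unpublished manuscript*

## Abstract

We give one self-contained proof of the two main theorems of Zhao, Qiao, Redberg, Agrawal, El Abbadi and Wang on differentially private linear sketches. We delete the queried item and freeze the rest of the table. The item then reads one uniformly random cell in each row. Accuracy follows by counting heavy cells, and unbiasedness by flipping the item's own signs. No theorem about sketches is quoted, and no moment of a counter is computed.

The original statements need a constant-factor correction. With the table dimensions exactly as printed, three of their clauses are false, and we give counterexamples. After changing the dimensions by constant factors, we prove every conclusion verbatim, with the original noise variance, privacy parameter, error bounds and failure probability.

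## 1. Statement and previous work

### Setting

A database is a multiset of $N\ge1$ items from a finite universe, and $f(x)$ is the frequency of $x$. Two databases are *neighbours* if one is obtained from the other by replacing one item. A mechanism is *$\rho$-zCDP* if its output distributions $P,Q$ on any two neighbours satisfy

$$D_\alpha(P\|Q):=\frac1{\alpha-1}\ln\int p^\alpha q^{1-\alpha}\le\rho\alpha\qquad\text{for all }\alpha>1,$$

where $p,q$ are their densities.

A sketch has $k$ rows and $w$ columns. In row $r$, item $x$ has a column $h_r(x)$ and a sign $g_r(x)$. As in [1], hashing is ideal: all random hash values are independent and uniform. The noise-free table is

$$S[r,c]=\sum_{y:\,h_r(y)=c}g_r(y)f(y).$$

It depends only on the final frequencies, so streams with deletions are covered.

The private table is $S+B$. Here $B[r,c]=\mu+Z[r,c]$, where the $Z[r,c]\sim\mathcal N(0,\sigma^2)$ are independent of each other and of the hashes.

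For any table $A$, call the $k$ numbers $g_r(x)A[r,h_r(x)]$ the *readings* of $x$. Let $q_x(A)$ be the $m$-th largest reading. The non-private and private estimates are

$$\tilde f(x)=q_x(S),\qquad \hat f(x)=q_x(S+B).$$

Given a noise threshold $E>0$, the two sketches are the following special cases. As in [1], the median is taken over an odd number of rows.

| | signs $g_r$ | estimator | shift $\mu$ |
|---|---|---|---|
| Count-Min | all $+1$ | minimum: $m=k$ | $E$ |
| CountSketch | uniform $\pm1$ | median: $k=2m-1$ | $0$ |

### The theorem

Let $\rho>0$ and $\beta,\gamma\in(0,1)$, with $1/\gamma$ an integer. The parameters of [1] are

$$\ell=\Big\lceil\log_2\frac2\beta\Big\rceil,\qquad \sigma^2=\frac\ell\rho,\qquad E=\sigma\sqrt{2\log_2\frac{4\ell}{\gamma\beta}}.\tag{1}$$

That paper treats $\log(2/\beta)$ as an integer, and its Appendix C evaluates it in base 2. Natural logarithms are discussed at the end of Section 3.

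**Theorem 1** (Theorems 3.1 and 3.2 of [1], with corrected dimensions). *Use the parameters (1).*

*(A) Private Count-Min with $k=\ell$ and $w=2/\gamma$ is $\rho$-zCDP, regardless of the number of queries. With probability at least $1-\beta$,*

$$0\le \hat f(x)-\tilde f(x)\le 2E\quad\text{for all }x.$$

*For each $x$, with probability at least $1-\beta$,*

$$0\le\hat f(x)-f(x)\le\gamma N+2E.$$

*(B) Private CountSketch, with $k$ the largest odd integer at most $\ell/2$ and $w=64/\gamma$, is $\rho$-zCDP, regardless of the number of queries. It is unbiased: $\mathbb E\hat f(x)=f(x)$. With probability at least $1-\beta$,*

$$|\hat f(x)-\tilde f(x)|\le E\quad\text{for all }x.$$

*For each $x$, with probability at least $1-\beta$,*

$$|\hat f(x)-f(x)|\le\gamma N+E.$$

Both sketches use $O(\gamma^{-1}\log(2/\beta))$ counters, as in [1]. Algorithm 3 of [1] prints the dimensions $\ell\times(1/\gamma)$ for both. Section 3 also proves what holds for those dimensions, and Section 4 shows that Theorem 1 does not.

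### Previous proofs

CountSketch is due to Charikar, Chen and Farach-Colton [2], and Count-Min to Cormode and Muthukrishnan [3].

The proof in [1] bounds all the noise variables and then treats the minimum and the median separately. It proves unbiasedness by negating the noise and the signs of all other items. It imports the accuracy theorems of [2, 3] and the privacy of the Gaussian mechanism [4].

The shortest proofs I know of the imported accuracy bounds compute the expected absolute error of a row, apply Markov's inequality, and amplify over rows. See [3] for Count-Min, and Larsen, Pagh and Tětek [5] for CountSketch. Combining these with [1] gives the simplest previous route that I know.

Pagh and Thorup [6] independently proved a sharper pointwise bound for Private CountSketch, building on Minton and Price [7]. Their theorem covers neither Count-Min nor the uniform bound on $\hat f-\tilde f$. I do not reprove their sharper bound.

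### What is new

The contribution is a single argument for both sketches that includes the previously imported parts, together with the counterexamples and corrected dimensions. Section 5 compares it step by step with the previous route.

Several ingredients are known:

- Deleting the queried item and using translation equivariance of the estimator appears in Ting's work on Count-Min estimation [8].
- The union bound over $m$-sets of rows is used in [5].
- Bounding all the noise at once is from [1].
- The Gaussian divergence calculation is from [4].

The only result used without proof is the data-processing inequality [9]: applying the same randomized map to $P$ and $Q$ cannot increase $D_\alpha(P\|Q)$.

## 2. The proof

We first leave all parameters free. For $t>0$, put

$$\eta=\Pr\big[|\mathcal N(0,\sigma^2)|>E\big],\qquad \delta=\binom km\Big(\frac N{wt}\Big)^m .$$

**Proposition 2.** *The following hold for both sketches and all choices of $k,w,\sigma,E,t$.*

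1. *We have $|\hat f(x)-\tilde f(x)-\mu|\le E$ for a given $x$ except with probability at most $k\eta$. This holds for all $x$ simultaneously except with probability at most $kw\eta$.*
2. *For a given $x$, we have $|\tilde f(x)-f(x)|\le t$ except with probability at most $\delta$. For Count-Min, $\tilde f(x)\ge f(x)$ always.*
3. *For CountSketch, $\mathbb E\hat f(x)=f(x)$.*
4. *Releasing the hashes and the private table is $(k/\sigma^2)$-zCDP for Count-Min and $(2k/\sigma^2)$-zCDP for CountSketch.*

**Proof.** The $m$-th largest of $k$ numbers is nondecreasing in each of them, and it increases by $s$ when all of them increase by $s$.

*1. Bound the noise.* Suppose $|Z|\le E$ on the $k$ cells that $x$ reads. Adding $B$ then moves each reading by an amount in $[\mu-E,\mu+E]$, since $\mu=0$ whenever signs are used. Hence it moves $q_x$ by an amount in that interval. A union bound over these $k$ cells, or over all $kw$ cells, proves part 1.

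*Delete $x$.* Let $T$ be the noise-free table of the database with all copies of $x$ removed. Putting them back adds $g_r(x)^2f(x)=f(x)$ to every reading, so

$$\tilde f(x)-f(x)=q_x(T),\qquad \hat f(x)-f(x)=q_x(T+B).\tag{2}$$

The tables $T$ and $B$ do not depend on the hash values of $x$. Condition on them. The columns of $x$, and for CountSketch its signs, remain independent and uniform.

*2. Count.* Call a cell *heavy* if $|T[r,c]|>t$. Since $\sum_c|T[r,c]|\le N$, each row has at most $N/t$ heavy cells. So $x$ lands on a heavy cell in each of $m$ specified rows with probability at most $(N/(wt))^m$. Except with probability at most $\delta$, it therefore reads fewer than $m$ heavy cells, and then $q_x(T)\le t$.

For CountSketch, the $m$-th largest reading is also the $m$-th smallest, so on the same event $q_x(T)\ge-t$. For Count-Min, $q_x(T)\ge0$ always, because $T\ge0$.

*3. Flip.* Flipping the $k$ signs of $x$ preserves their distribution and negates the median $q_x(T+B)$. Its conditional mean is therefore zero. It is bounded in absolute value by the integrable variable $N+\max|B|$, so (2) gives part 3.

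*4. Complete the square.* For this part, condition only on the hashes. On two neighbours, the private table has Gaussian densities $p_a,p_b$, with means $a,b$ and covariance $\sigma^2I$. Each row of $a-b$ is a difference of two signed standard basis vectors. Its squared norm is at most $4$, and at most $2$ if both signs are $+1$. Thus $\|a-b\|^2\le4k$ for CountSketch, and $\|a-b\|^2\le2k$ for Count-Min. Completing the square gives

$$p_a^\alpha\, p_b^{1-\alpha}=p_{\alpha a+(1-\alpha)b}\cdot\exp\Big(\frac{\alpha(\alpha-1)\|a-b\|^2}{2\sigma^2}\Big).$$

Integrate, and average over the hashes, whose distribution is the same for both databases. This gives $D_\alpha\le2k\alpha/\sigma^2$ for CountSketch and $D_\alpha\le k\alpha/\sigma^2$ for Count-Min. ∎

## 3. Substituting the parameters

**Proof of Theorem 1.** For the standard normal density $\varphi$ and $u>0$,

$$2\int_u^\infty\varphi(z)\,dz\le2\int_u^\infty\frac zu\,\varphi(z)\,dz\le\frac{e^{-u^2/2}}u.\tag{3}$$

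Put $L=\log_2(4\ell/(\gamma\beta))$. Since $\ell\ge2$ and $1/\gamma\ge2$, we have $L\ge4$. Taking $u=\sqrt{2L}$ gives

$$\eta\le 2^{-L}\,\frac{(2/e)^4}{\sqrt8}\le\frac{2^{-L}}8=\frac{\gamma\beta}{32\ell}.$$

Both sketches have $k\le\ell$ and $kw\le32\ell/\gamma$. Hence $kw\eta\le\beta$ and $k\eta\le\beta/2$.

Take $t=\gamma N$.

- For Count-Min, $\delta=2^{-\ell}\le\beta/2$ and $k/\sigma^2=\rho$.
- For CountSketch, $\binom{2m-1}m\le4^{m-1}$, because it is one of two equal terms in a binomial sum equal to $2^{2m-1}$. The choice of $k$ gives $4m+2=2(k+2)>\ell$. So $\delta\le4^{m-1}64^{-m}=2^{-4m-2}\le\beta/2$. Also $2k/\sigma^2\le\rho$.

Part 1 of Proposition 2 now gives the uniform bounds. Adding the bounds of parts 1 and 2 gives the pointwise bounds, with failure probability at most $k\eta+\delta\le\beta$. Part 3 is unbiasedness. Any sequence of queries, adaptive or not, can be answered from the hashes and the private table, so part 4 and data processing give privacy. ∎

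**The printed dimensions.** Suppose $k=\ell$ and $w=1/\gamma$, with $\ell$ odd for CountSketch. The estimates on $\eta$ still apply. So Count-Min privacy, both uniform bounds and unbiasedness hold exactly as printed in [1].

The other three clauses hold with changed constants:

- The Count-Min pointwise error is at most $2\gamma N+2E$, since $t=2\gamma N$ gives $\delta=2^{-\ell}$.
- The CountSketch pointwise error is at most $16\gamma N+E$, since $t=16\gamma N$ gives $\delta\le4^{-m-1}\le2^{-\ell}$.
- CountSketch is $2\rho$-zCDP.

If the logarithms in (1) are read as natural, these statements about the printed dimensions hold with $e$ and $4e^2$ in place of the coefficients $2$ and $16$ of $\gamma N$. Indeed, (3) then gives $kw\eta\le\beta/4$, and $\delta\le e^{-\ell}\le\beta/2$.

## 4. Why a correction is necessary

This section is not needed for the proof. It shows that each of the three clauses just listed is false with its printed constant.

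**Proposition 3.** *Take $k=\ell$ and $w=1/\gamma$, as printed in [1].*

*(a) For $\gamma=1/3$, $\beta=1/64$ and any $\rho$, there is a database on which each of the two pointwise bounds fails with probability greater than $\beta$.*

*(b) For every odd $k$ and all $w,\rho$, Private CountSketch is not $\rho$-zCDP. This holds even if the hashes are secret and only one query is answered.*

**Proof.** (a) Here $k=7$ and $w=3$. Let two items have frequency $N/2$ each, and query a third item $x$, so $f(x)=0$.

In Count-Min, a noise-free reading is at least $N/2$ with probability $1-(2/3)^2=5/9$. Hence

$$\Pr[\tilde f(x)\ge N/2]=\Big(\frac59\Big)^7=\frac{78125}{4782969}>\frac1{64}.$$

In CountSketch, each of the two items independently contributes $N/2$, $-N/2$ or $0$ to a reading, with probabilities $1/6$, $1/6$ and $2/3$. The reading is at least $N/2$ with probability $\frac1{36}+2\cdot\frac16\cdot\frac23=\frac14$. Hence

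$$\Pr[\tilde f(x)\ge N/2]\ge\binom74\frac{3^3}{4^7}=\frac{945}{16384}>\frac1{64}.$$

Neither $B$ nor $E$ depends on $N$. So, as $N\to\infty$, the event $\max|B|<N/6-2E$ has probability tending to $1$. On that event, $\tilde f(x)\ge N/2$ implies $\hat f(x)>\gamma N+2E$. This proves (a) for large even $N$. The same example works for natural logarithms, with $\beta=2e^{-7}<1/64$.

(b) Write $k=2m-1$, and recall that $\sigma^2=k/\rho$. Let $Q$ and $P$ be the distributions of $\hat f(x)$ on the neighbouring one-item databases $\{x\}$ and $\{y\}$ respectively, where $y\ne x$. For $\alpha\ge2$, let $J=(-\infty,1-2\alpha]$. The median lies in $J$ exactly when at least $m$ readings do.

On $\{x\}$, the readings are independent $\mathcal N(1,\sigma^2)$ variables. A union bound and the Gaussian tail bound give

$$Q(J)\le2^k\exp(-2m\alpha^2/\sigma^2).$$

On $\{y\}$, with probability $(2w)^{-m}$ the items $x$ and $y$ collide with opposite signs in each of the first $m$ rows. Those readings are then independent $\mathcal N(-1,\sigma^2)$ variables. On the interval $[1-2\alpha-1/\alpha,\ 1-2\alpha]\subset J$, the squared distance from $-1$ is at most $4(\alpha-1)^2+5$. Bounding the density from below on this interval gives

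$$P(J)\ge c\,\alpha^{-m}\exp\big(-2m(\alpha-1)^2/\sigma^2\big),$$

with $c>0$ independent of $\alpha$.

Apply data processing to the indicator of $J$, and drop the term for its complement. As $\alpha\to\infty$,

$$D_\alpha(P\|Q)\ge\frac\alpha{\alpha-1}\ln P(J)-\ln Q(J)\ge\frac{2m\alpha}{\sigma^2}-O(\ln\alpha)=\Big(1+\frac1k\Big)\rho\alpha-O(\ln\alpha).$$

This exceeds $\rho\alpha$ for large $\alpha$. ∎

The cause of (b) is the assertion in [1] that a replacement changes each counter by at most $1$. A collision with opposite signs changes a counter by $2$. The privacy claim in [6] is unaffected, because its neighbouring frequency vectors differ in only one coordinate.

## 5. What has been simplified

| Task | Previous route: [1] with [3, 5] | Here |
|---|---|---|
| Effect of noise | Separate arguments for minimum and median, the latter by contradiction | One monotonicity statement |
| Error in one row | An expectation calculation and Markov's inequality, for each sketch | A fixed row has at most $N/t$ heavy cells |
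| Combining rows | One argument for the minimum, another for the median | One formula, $\delta$ |
| Unbiasedness | Negate all noise and the signs of all other items | Negate the $k$ signs of the queried item |
| Sketch theorems quoted | Two | None |

The counting step uses the ideal hashing assumed in [1]. The first-moment proofs of the non-private bounds need only pairwise independence.

The argument also shows that unbiasedness needs less than the proof in [1] uses. It holds for every fixed noise table and every fixed hashing of the other items. The noise need not be Gaussian, symmetric or centred, provided it is integrable and independent of the hashes.
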